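\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mS}{\mathcal S}
\newcommand{\mB}{\mathcal B}
\newcommand{\mF}{\mathcal F}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Admissibility and subfields of Galois number fields}
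\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ is admissible over a number field if some central division algebra over that field is a $G$-crossed product. The local part of this requirement is called preadmissibility. Neftin determined which subfields of $L$ have the same preadmissible groups as $L$ when $L/\Q$ is a non-metacyclic $l$-extension in which $l$ splits completely. We determine them for every Galois number field $L$. Using a recent theorem of Demeio, we show that these subfields also have the same solvable admissible groups as $L$. Under Colliot-Th\'el\`ene's conjecture they have exactly the same admissible groups. We give an example with degrees $6$ and $12$.
\end{abstract}

\maketitle

\section{Introduction}

A number field is determined by its absolute Galois group \cite{Uch}, but not by its zeta function \cite{Per}. Sonn \cite{Son} asked how much of the field can be recovered from its crossed product division algebras. A finite group is \emph{$K$-admissible} if it is the Galois group over $K$ of a maximal subfield of a central $K$-division algebra. Two number fields are \emph{equivalent by admissibility} if their admissible groups coincide. Such fields share a normal closure \cite{Son}, and Sonn's problem is whether they must have the same degree. Lochter \cite{Loc} proved that they do if one of the degrees is $4$ or a prime. Neftin \cite{Nef} predicted a negative answer in general:

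\begin{conj}[Neftin]\label{conj}
Some number field is equivalent by admissibility to a proper subfield.
\end{conj}

The evidence for this conjecture is local. By Schacher's criterion \cite{Sch}, $G$ is $K$-admissible if and only if some $G$-extension of $K$ has, for each $p$ dividing $|G|$, decomposition groups of index prime to $p$ at two primes of $K$. Dropping the global extension gives the following notion.

\begin{defn}
A finite group $G$ is \emph{$K$-preadmissible} if there are pairwise distinct primes $v_i(p)$ of $K$, for $i=1,2$ and $p$ dividing $|G|$, such that some subgroup of $G$ of index prime to $p$ is a Galois group over $K_{v_i(p)}$. Fields with the same preadmissible groups are \emph{equivalent by preadmissibility}.
\end{defn}

Let $L/\Q$ be Galois with group $\G$. Only subfields $K=L^{\mH}$ can be equivalent to $L$ by preadmissibility \cite[Proposition 2.2]{Nef}. A double coset $Dx\mH$ is \emph{split} if it has $|D||\mH|$ elements. The main theorem of \cite{Nef} assumes that $\G$ is an $l$-group and that $l$ splits completely in $L$. It states that $K$ and $L$ are equivalent by preadmissibility if every decomposition group $D$ has two split double cosets, and conversely if $\G$ is not metacyclic. From this Neftin obtained pairs $K\subsetneq L$ with the same admissible groups of odd order. His smallest pair has degrees $64$ and $128$.

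We remove all three hypotheses. Two new conditions then appear, the first of which involves the following local extensions.

\begin{defn}
An extension $m/k$ of $p$-adic fields is \emph{exceptional} in the following two cases.
\begin{itemize}
\item[(I)] The residue degree $f(m/k)$ is divisible by $p$.
\item[(II)] $p=2$, $f(m/k)$ is odd, $e(m/k)=2$, and the maximal unramified extension of $m$ has more $2$-power roots of unity than that of $k$.
\end{itemize}
A prime $v$ of $K$ is exceptional if $L_w/K_v$ is exceptional for $w\mid v$.
\end{defn}

\begin{thm}\label{main}
Let $L/\Q$ be any finite Galois extension, with group $\G$, and let $K=L^{\mH}$. Then $K$ and $L$ are equivalent by preadmissibility if and only if every rational prime $p$, with decomposition group $D\leq\G$, satisfies:
\begin{enumerate}
\item if $D\neq\G$, at least two double cosets $Dx\mH$ are split;
\item at most one prime of $K$ above $p$ is exceptional;
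\item if $D=\G$, then $p$ does not divide $[L\cap\Q(\mu_{p^\infty}):K\cap\Q(\mu_{p^\infty})]$.
\end{enumerate}
\end{thm}

Conditions (2) and (3) can fail only when $p$ divides $[L:K]$ and does not split completely in $L$. In particular, they are vacuous in the setting of \cite{Nef}.

To pass to admissibility, embed $G$ in $\SL_n(K)$ and put $X=\SL_n/G$. We say that $G$ satisfies (BM) over $K$ if $X(K)$ is dense in the set of points of $\prod_vX(K_v)$ orthogonal to the unramified Brauer group of $X$. Colliot-Th\'el\`ene's conjecture on rationally connected varieties predicts that this always holds. Demeio \cite[Theorem 1.1]{Dem} has proved it for all solvable $G$ over all number fields.

\begin{thm}\label{adm}
Let $K$ be a subfield of a Galois number field $L$.
\begin{itemize}
\item[(i)] If conditions \emph{(1)--(3)} hold, then $K$ and $L$ have the same solvable admissible groups. If moreover every finite group satisfies \emph{(BM)} over $K$ and $L$, then $K$ and $L$ are equivalent by admissibility.
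\item[(ii)] If $K$ and $L$ have the same solvable admissible groups and $2$ is at most tamely ramified in $L$, then conditions \emph{(1)--(3)} hold.
\end{itemize}
\end{thm}

Thus Conjecture \ref{conj} is true for solvable groups, and the full conjecture follows from Colliot-Th\'el\`ene's. We do not prove the full conjecture unconditionally. Demeio's theorem is used only for Theorem \ref{adm}.

Theorem \ref{main} rests on a local problem of Neftin and Vishne \cite[Problem 1.1]{NV}. Given an extension $m/k$ of $p$-adic fields, does every Galois group over $k$ have a subgroup of index prime to $p$ which is a Galois group over $m$? They proved this for odd $p$ and groups with a normal $p$-Sylow subgroup, apart from $17$ extensions, and they gave $2$-adic and $7$-adic counterexamples. We show that the answer is positive exactly when $m/k$ is not exceptional.

Section \ref{pre.sec} reduces Theorem \ref{main} to two local propositions, which are proved in Sections \ref{good.sec} and \ref{bad.sec}. Theorem \ref{adm} is proved in Section \ref{adm.sec}. Section \ref{ex.sec} gives a pair of degrees $6$ and $12$ satisfying (1)--(3). By Lochter's theorem, no counterexample to Sonn's problem involves a field of degree less than $6$.

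\section{Equivalence by preadmissibility}\label{pre.sec}

\subsection{The local statements}
Write $G_k$ for the absolute Galois group of $k$. For a $p$-adic field $k$, let $n_k=[k:\Q_p]$, and let $k^{tr}$ be the maximal tame extension. Put $T_k=\Gal(k^{tr}/k)$, and let $q_k$ be the number of $p$-power roots of unity in $k^{tr}$. For $p=2$ these roots lie in the maximal unramified extension.

A homomorphism from $G_k$ to a finite group is \emph{full} if its image has index prime to $p$. Let $\mS(k)$ be the class of finite groups that receive a full homomorphism from $G_k$. By restriction, $\mS(k)\subseteq\mS(m)$ whenever $p\nmid[m:k]$.

\begin{prop}\label{good}
If $m/k$ is not exceptional, then $\mS(k)\subseteq\mS(m)$.
\end{prop}

\begin{prop}\label{bad}
Let $m/k_1$ and $m/k_2$ be exceptional extensions of $p$-adic fields, possibly equal. For infinitely many primes $r$ there is a solvable group $G$ such that:
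\begin{itemize}
\item[(i)] $G\in\mS(k_1)\cap\mS(k_2)$ and $G\notin\mS(m)$;
\item[(ii)] $G\in\mS(k)$ for every $r$-adic field $k$;
\item[(iii)] the Sylow subgroups of $G$ at primes other than $p,r$ are abelian of rank at most $2$.
\end{itemize}
\end{prop}

\subsection{Equivalent subfields}
Fix $p$, and let $J_K\leq\Z_p^*$ be the image of $G_K$ under the cyclotomic character. Call $G$ \emph{tame at $p$} over $K$ if its $p$-Sylow subgroup $P$ has generators $x,y$ with $xyx^{-1}=y^j$ for some $j\in J_K$. This is Liedahl's condition \cite{Lie}. It holds if $P$ is abelian of rank at most $2$.

If a subgroup of index prime to $p$ is a Galois group over $K_v$ with $v\nmid p$, the structure of tame extensions shows that $G$ is tame at $p$. Conversely, if $G$ is tame at $p$, then $P$ is a Galois group over $K_v$ for the infinitely many $v$ whose norm is $j$ modulo $|P|$. Hence $G$ is $K$-preadmissible if and only if, for every $p$,
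\begin{equation}\label{cond}
G\text{ is tame at }p,\quad\text{or}\quad G\in\mS(K_v)\text{ for two primes }v\mid p.
\end{equation}
Metacyclic $p$-groups are Galois groups over every $p$-adic field \cite[Lemma 2.10]{Nef}. So when $K$ has at least two primes above $p$, the first alternative implies the second.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p$, and let $m$ be the completion of $L$ at a prime above $p$. The double cosets $Dx\mH$ correspond to the primes $v\mid p$ of $K$, and the split ones to those with $K_v\cong m$.

Assume (1)--(3). If $D\neq\G$, then (\ref{cond}) over $L$ says that $G\in\mS(m)$. It says the same over $K$. Indeed, two completions of $K$ are isomorphic to $m$, and Proposition \ref{good} applies to at least one of any two primes above $p$. If $D=\G$, then (\ref{cond}) says over both fields that $G$ is tame at $p$. This depends only on the pro-$p$ parts of $J_K$ and $J_L$, which agree by (3).

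Now assume that $K$ and $L$ are equivalent by preadmissibility.

(1) Let $D\neq\G$. The maximal pro-$p$ quotient of $G_m$ is either free of rank at least $2$ or needs at least $3$ generators. Its abelianization has $\Z_p$-rank $n_m+1$. So a sufficiently large finite quotient $P$ of it is not metacyclic, and is not a Galois group over any $p$-adic field properly contained in $m$. Since $P$ is $L$-preadmissible, it is $K$-preadmissible. Thus $K_v\cong m$ for two primes $v$.

(2) Suppose two primes above $p$ are exceptional. By (1) there is also a split double coset, so $\mH$ is not normal and $\G$ is not cyclic. Apply Proposition \ref{bad} to the two exceptional completions, with $r$ unramified in $L$. The decomposition group at $r$ is then proper, so by (1) there are two primes of $K$ above $r$. By (\ref{cond}), the resulting group is $K$-preadmissible but not $L$-preadmissible, a contradiction.

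(3) Suppose $D=\G$ and $p$ divides $[J_K:J_L]$. Choose $j\notin J_L$ of infinite order in the pro-$p$ part of $J_K$. Let $P=\Z_p\rtimes\Z_p$, with a generator acting by $j$. The finite quotients of $P$ are $K$-preadmissible, and hence tame at $p$ over $L$. By compactness, $P$ has topological generators $x,y$ with $xyx^{-1}=y^{j'}$ and $j'\in J_L$. The element $y$ centralizes $[P,P]\subseteq\overline{\gen y}$, so it lies in the normal factor $\Z_p$. Thus $x$ generates the quotient by that factor, and $j'=j^c$ with $c\in\Z_p^*$. This gives $j\in J_L$, a contradiction.
\end{proof}

\section{Non-exceptional extensions}\label{good.sec}

\subsection{A lifting criterion}
We use the standard facts on local Galois groups in \cite[Chap.\ VII]{NSW}. Let $m$ be a $p$-adic field and $T=T_m$. The group $T$ has $p$-cohomological dimension $1$, and its isomorphism type depends only on the residue field. For a finite $\F_p[T]$-module $A$, put $A'=\Hom(A,\mu_p)$. Dimensions are over $\F_p$, and $h^i=\dim H^i$. Tate's pairing $\gen{\ ,\ }$ between $H^1(G_m,A)$ and $H^1(G_m,A')$ is perfect, and
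\begin{equation}\label{euler}
h^1(G_m,A)=n_m\dim A+h^0(T,A)+h^0(T,A'),\qquad h^1(T,A)=h^0(T,A).
\end{equation}

Let $F_0$ be either $m^{tr}$ or, provided $q_m>2$, the field $m^{tr}(\mu_{p^\infty})$. Let $\mu$ be the group of $p$-power roots of unity in $F_0$, and put $Q_0=\Gal(F_0/m)$. In the second case $Q_0\cong T\times\Z_p$, and $H^i(\Z_p,\mu)=0$ for $i>0$. So in both cases
\begin{equation}\label{vanish}
H^2(Q_0,\mu)=0,\qquad H^2(Q_0,A)=0\ \text{ for nontrivial simple }A.
\end{equation}

Let $\Pi\to Q_0$ be an epimorphism of countably based profinite groups with pro-$p$ kernel. Let $z\colon H^2(\Pi,\mu)\to\Q/\Z$ be a homomorphism. Cup product followed by $z$ pairs $H^1(\Pi,A)$ with $H^1(\Pi,A')$. We assume that these groups are finite, and put
$$\rho(\Pi,A)=h^1(\Pi,A)+h^1(\Pi,A')-(\text{rank of the pairing}).$$
Inflation defines $\rho(Q,A)$ for every quotient $Q$ of $\Pi$ above $Q_0$. It does not decrease as $Q$ grows.

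\begin{prop}\label{lift}
Suppose that every simple $\F_p[T]$-module $A$ satisfies the following, where $h=h^1(G_m,A)$.
\begin{itemize}
\item[(a)] $\rho(\Pi,A)\leq h$, with strict inequality if $\mu$ is finite and $\dim A=1$.
\item[(b)] If $\dim A>1$, then either $\rho(\Pi,A)\leq h-\dim A$, or $T$ acts on $A$ through an abelian quotient and $h^1(\Pi,A)\leq\dim A$.
\end{itemize}
Then $G_m\to Q_0$ lifts to an epimorphism $G_m\to\Pi$.
\end{prop}

The proof keeps track of the image of the fundamental class, as Sawin and Wood \cite{SW} do for $3$-manifold groups.

\begin{proof}
Let $Q$ be a quotient of $\Pi$ above $Q_0$, and let $\phi\colon G_m\to Q$ lift $G_m\to Q_0$. Call $\phi$ \emph{matching} if $\inv(\phi^*b)=z(b)$ for all $b\in H^2(Q,\mu)$. Call it \emph{proper} if it is onto and the field $F$ that it cuts out has no $p$-power roots of unity outside $\mu$. By (\ref{vanish}), $G_m\to Q_0$ has both properties. Passing along a chief series, it suffices to lift a proper matching $\phi$ to a proper matching map to $E$, where
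$$1\to A\to E\to Q\to1,$$
$E$ is a quotient of $\Pi$, and $A$ is a simple $\F_p[T]$-module. We omit $A$ from the notation $\rho$.

Put $\mu^+=\{x:x^p\in\mu\}$ and $Q^+=\Gal(F(\mu^+)/m)$. Then $Q^+\cong Q\times\Z/p$ if $\mu$ is finite, and $Q^+=Q$ otherwise. Define $\rho(Q^+)$ using Tate's pairing. As $A$ is simple, an improper lift cuts out $F$ or $F(\mu^+)$. So it factors through $Q^+$, and it can exist only if $E\to Q$ splits.

\emph{Step 1: the lifts.} Let $\varepsilon\in H^2(Q,A)$ be the class of $E$. It inflates to zero on $\Pi$, so $\inv(\phi^*\alpha_*\varepsilon)=z(\alpha_*\varepsilon)=0$ for every equivariant $\alpha\colon A\to\mu$. By duality $\phi^*\varepsilon=0$, and $\phi$ has a lift $\psi$. Up to conjugation by $A$, the lifts are the maps $c\psi$ with $c\in H^1(G_m,A)$.

Let $\mB$ be the cokernel of $H^2(Q,\mu)\to H^2(E,\mu)$. For $b\in\mB$ put
$$\Phi_b(c)=\inv((c\psi)^*b)-z(b).$$
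A representative of $b$ defines an extension of $E$ by $\mu$. Let $\tilde A$ be the preimage of $A$ in it, and let $\lambda_b\colon A\times A\to\mu_p$ be its commutator pairing. Choose a cochain $\tilde c$ with values in $\tilde A$ lifting $c$. Then $\Phi_b(c)-\Phi_b(0)$ is the invariant of the cocycle $\tilde c_g\,{}^g\tilde c_{g'}\,\tilde c_{gg'}^{-1}$. Applying this to a product of two cochains shows that $\Phi_b$ is a quadratic function with polarization $\pm\inv(c\cup_{\lambda_b}c')$; compare \cite{Zar}.

\emph{Step 2: linear conditions.} Let $\mB_0=\{b:\lambda_b=0\}$. For $b\in\mB_0$ the group $\tilde A$ is a $Q$-module. Push it out along $\mu\subseteq\mu^+$ and take the $p$-torsion. The result is an extension of $\F_p[Q^+]$-modules of $A$ by $\mu_p$, so
$$\Phi_b(c)=\Phi_b(0)+\gen{c,y_b},\qquad y_b\in H^1(Q^+,A').$$
If $y_b=0$, the inclusion $\mu\to\mu^+$ extends equivariantly to $\tilde A$. The image of this extension lies in $F$, and hence in $\mu$. Dividing by its kernel shows that $b$ is inflated from $Q$. Thus $b\mapsto y_b$ is injective on $\mB_0$.

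By duality we may therefore choose $\psi$ with $\Phi_b(0)=0$ for all $b\in\mB_0$. For any such $\psi$, these functions $\Phi_b$ vanish on
$$Y=H^1(Q^+,A')^\perp\subseteq H^1(G_m,A).$$

\emph{Step 3: the non-split case.} Suppose $\lambda_b\neq0$ for some $b$. Then $\lambda_b$ is nondegenerate, $A\cong A'$ and $\dim A>1$. The automorphisms of $\tilde A$ that are trivial on $\mu$ and on $A$ are then the inner ones, and they form a copy of $A$. So conjugation gives an $E$-equivariant retraction of $\ker(E\to Q_0)$ onto $A$. Hence $\varepsilon$ is inflated from $Q_0$, and it vanishes by (\ref{vanish}).

Consequently, if $E\to Q$ does not split, then $\mB=\mB_0$, and $\psi$ is matching and proper. Assume from now on that it splits. Then
\begin{equation}\label{grow}
\begin{split}
h^1(E,A)&=h^1(Q,A)+\dim\End_T A,\\
h^1(E,A')&=h^1(Q,A')+\dim\Hom_T(A,A').
\end{split}
\end{equation}

\emph{Step 4: quadratic conditions.} The quotient $\Lambda=\mB/\mB_0$ is a space of alternating forms whose nonzero elements are nondegenerate. The Chevalley--Warning theorem, applied to the Pfaffian, gives $|\Lambda|^2\leq|A|$. Put
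$$Y_0=Y\cap H^1(Q^+,A),\qquad y=|Y/Y_0|=p^{\,h-\rho(Q^+)}.$$
For $0\neq b\in\Lambda$, the polarization of $\Phi_b$ on $Y$ has radical $Y_0$. So the Gauss sum $\sum_{c\in Y}\exp(2\pi i\Phi_b(c))$ has absolute value at most $|Y_0|\sqrt y$. Averaging over $\Lambda$, the number of $c\in Y$ with $c\psi$ matching is at least
\begin{equation}\label{count}
|Y_0|\cdot\frac{y-(|\Lambda|-1)\sqrt y}{|\Lambda|}.
\end{equation}
This is positive if $y\geq|\Lambda|^2$, and it exceeds $|Y_0|$ if $y>|\Lambda|^2$.

If $\Lambda\neq0$, then $\rho(Q^+)=\rho(Q)\leq h-\dim A$. This is clear under the first alternative of (b). Under the second, $\dim\End_TA=\dim A$, and (\ref{grow}) gives $\rho(Q)=0$. So $y\geq|\Lambda|^2$ in all cases, and a matching lift exists. Take it as $\psi$.

\emph{Step 5: properness.} We may assume that $\psi$ is improper. Then $c\psi$ is proper for every $c\in Y\setminus Y_0$. By (\ref{count}), it suffices to show $y>|\Lambda|^2$.

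If $\psi$ is onto, it identifies $Q^+$ with $E$. Then $\mu$ is finite, $A=\F_p$, $\Lambda=0$, and $\rho(Q^+)=\rho(E)<h$, as required.

Otherwise $\psi=s\phi$ for a section $s\colon Q\to E$. As $\psi$ is matching, the pairing for $E$ factors through $s^*$, so it has the same rank as the pairing for $Q$. By (\ref{grow}),
$$\rho(E)=\rho(Q)+\dim\End_TA+\dim\Hom_T(A,A').$$
If $\mu$ is finite and $\dim A=1$, this gives
$$\rho(Q^+)\leq\rho(Q)+h^0(T,A)+h^0(T,A')\leq\rho(E)<h.$$
In the other cases $\rho(Q^+)=\rho(Q)<\rho(E)\leq h$. Thus $y>1$, which suffices if $\Lambda=0$. If $\Lambda\neq0$, either alternative of (b) gives $\rho(Q)<h-\dim A$, so $y>|A|\geq|\Lambda|^2$.
\end{proof}

\subsection{Epimorphisms of local Galois groups}

\begin{proof}[Proof of Proposition \ref{good}]
Extensions of degree prime to $p$ cause no difficulty. So we may assume that $m/k$ is totally ramified of degree $e$ divisible by $p$, and that $e$ is a power of $p$ if $p$ is odd. Identify $T_m$ with $T_k$: by restriction if $e$ is a power of $p$, and by any isomorphism otherwise. This respects the action on $\mu_p$. We show that $\Pi=G_k$ is a quotient of $G_m$.

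Suppose $q_m=2$ or $e=2$. Then $q_m=q_k$, and the identification respects the action on $\mu_{q_m}$. Take $F_0=m^{tr}$, and let $z$ be the invariant map of $k$. Duality over $k$ and (\ref{euler}) give
$$\rho(\Pi,A)=h^1(G_k,A)\leq h^1(G_m,A)-\dim A.$$
So Proposition \ref{lift} applies.

Suppose $q_m>2$ and $e\geq3$. Take $F_0=m^{tr}(\mu_{p^\infty})$ and $z=0$. A totally ramified $\Z_p$-extension of $k$ gives an epimorphism $G_k\to T\times\Z_p\cong Q_0$. Writing $\delta=h^0(T,A)+h^0(T,A')$, we have
$$h^1(G_m,A)-\rho(\Pi,A)=(e-2)n_k\dim A-\delta.$$
If $\dim A>1$, then $\delta=0$ and this is at least $\dim A$. If $\dim A=1$, it is nonnegative. Indeed, $\delta=2$ forces $\mu_p\subset k$, and then either $n_k\geq2$, or $p=2$ and $e\geq4$. Proposition \ref{lift} applies again.
\end{proof}

\section{Exceptional extensions}\label{bad.sec}

In this section $m/k_1$ and $m/k_2$ are exceptional, and $f,f_1,f_2$ are the residue degrees of $m,k_1,k_2$ over $\Q_p$. We describe an unramified homomorphism by the image of a Frobenius element $\Fr$. We use Zsigmondy's theorem \cite{Zsi}: for $d\geq3$ and $(p,d)\neq(2,6)$, there is a prime modulo which $p$ has order $d$. It is called a primitive divisor of $p^d-1$.

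\subsection{Controlling the Frobenius}
We first construct groups for which a full homomorphism from $G_m$ must be ramified in a prescribed way. This develops the $7$-adic wreath product example of \cite{NV}.

\begin{lem}\label{cyc}
Let $k$ be a $p$-adic field and $V$ a finite cyclic $\F_p[T_k]$-module whose radical has no one-dimensional composition factor. Then some cocycle $G_k\to V$ maps the wild inertia group $P$ onto $V$.
\end{lem}

\begin{proof}
By duality, $H^2$ of the radical vanishes, so we may assume that $V$ is semisimple. For simple $A$, the map $H^1(G_k,A)\to\Hom_{T_k}(P,A)$ is onto. By (\ref{euler}) its target has dimension at least $\dim A$. Thus $P$ maps equivariantly onto $A^d$ for $d=\dim_{\End A}A$. This is the largest multiplicity of $A$ in a semisimple cyclic module.
\end{proof}

\begin{lem}\label{force}
Let $\xi\in\C^*$ have order $a>n_m+2$. Let $\Delta$ be a finite group with central $p$-Sylow subgroup $C$, acting on a free $\Z[\xi]$-module $\Upsilon$ of finite rank with $\Upsilon^C=0$. For $i=1,2$, let $g_i\in\Delta$ satisfy $C\leq\gen{g_i}$ and have the eigenvalue $\xi^{f_i}$ on $\Upsilon$. For every large prime $\ell$ there are a prime $r>\ell$ and a group
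$$G_1=V\rtimes\bigl(U\rtimes(\Delta\times C_\ell)\bigr),$$
where $U$ is a reduction of $\Upsilon$ to $\F_r$ and $V$ is a free $\F_p[C]$-module, such that:
\begin{itemize}
\item[(i)] The unramified map $\Fr\mapsto g_i$ lifts to a full map $G_{k_i}\to G_1$. Its image contains an element $\tau_i$ of order $r$ with $[V,\tau_i]=V$.
\item[(ii)] For every full map $G_m\to G_1$, the representation $\Upsilon\otimes\C$ of $G_m$ contains the unramified character $\omega\colon\Fr\mapsto\xi^f$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\ell>2paf|\Delta|$, and let $r$ be a primitive divisor of $p^{a\ell}-1$. In $\F_r^*$ write $p=\bar\xi\nu$, with factors of orders $a$ and $\ell$. Let $U$ be the reduction of $\Upsilon$ under $\xi\mapsto\bar\xi$, and let $C_\ell=\gen\nu$ act on it by scalars. Put $D=U\rtimes(\Delta\times C_\ell)$. Choose $0\neq\tau_i\in U$ with $g_i\tau_i=\bar\xi^{f_i}\tau_i$. Then
$$D_i=\gen{\tau_i}\rtimes(\gen{g_i}\times C_\ell)$$
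is a quotient of $T_{k_i}$, with inertia group $\gen{\tau_i}$ and Frobenius $g_i\nu^{f_i}$.

As $r>2|\Delta|$, some character $U\to\F_{p^{a\ell}}^*$ is nontrivial on every $\Delta$-conjugate of $\tau_1$ and $\tau_2$. Let $U$ act on $\F_{p^{a\ell}}$ by this character. Let $\nu$ act by the field automorphism that raises $r$-th roots of unity to the power $\nu$. Induce this $\F_p$-module from $U\rtimes C_\ell$ to $D$, and call the result $V$. It has dimension $a\ell|\Delta|$ and is free over $\F_p[C]$.

By Mackey's formula, $V|_{D_i}$ is induced from a sum of fewer than $\ell$ simple modules of $\gen{\tau_i}\rtimes C_\ell$, on each of which $\tau_i$ has no nonzero fixed vector. Each has endomorphism field $\F_{p^a}$, so it occurs $\ell$ times in the regular module. Hence the sum is cyclic, and so is $V|_{D_i}$. Lemma \ref{cyc} gives an epimorphism $G_{k_i}\to V\rtimes D_i$, proving (i).

A full map from $G_m$ has $V$ in its image. Let $\bar D$ be its image in $D$. Then $V$ is a Galois group over an extension of $m$ of degree $|\bar D|$, so $a\ell|\Delta|\leq n_m|\bar D|+2$. Hence $|\bar D|>\ell|\Delta|$, and $U_0=\bar D\cap U$ is nonzero. Since $\bar D$ contains a conjugate of $C$, we have $U_0=[U_0,\bar D]$. Thus $U_0$ lies in the inertia group, and $G_m$ acts on it by the unramified character $\Fr\mapsto p^f=\bar\xi^f\nu^f$. Discarding the part of order $\ell$, we see that the action of $G_m$ on $U$ through $\Delta$ contains the reduction of $\omega$. As $r\nmid a|\Delta|$, this proves (ii).
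\end{proof}

\subsection{A dyadic obstruction}\label{dy.sec}
Here $p=2$ and $m/k_1$ is of type II. We say that $k_i$ has the type of $m/k_i$. Write $f=2^tf'$ with $f'$ odd, and put $N=n_m/2$ and $q_m=2^s$. For $k_i$ of type II write $f_i=2^tf_i'$. The unramified character $G_{k_i}\to\Z_2$ given by $\Fr\mapsto f_i'$ restricts to the character $\Fr\mapsto f'$ of $G_m$. Let $M=\Z/2^s$, with the action of $\Z_2$ whose pullback to $G_m$ is $\mu_{2^s}$.

\begin{lem}\label{W}
There are a group $\Theta=\gen\zeta\rtimes\gen\theta$ with $\theta$ of order $f'$, a pro-$2$ group $W$ with a $\Theta$-action, and an invariant epimorphism $u\colon W\to\Z_2$, such that:
\begin{itemize}
\item[(i)] For $k_i$ of type II, the unramified map $\Fr\mapsto(f_i',\theta^{f_i'})\in\Z_2\times\Theta$ lifts to a map $G_{k_i}\to W\rtimes\Theta$ whose image contains $W$.
\item[(ii)] If $k_2$ is of type II, then $\zeta=1$. If it is of type I, then $\zeta$ has odd prime order not dividing $f'$, and the unramified map $\Fr\mapsto(f'^2,\zeta)$ on $G_{k_2}$ has a lift as in \emph{(i)}.
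\item[(iii)] $h^1(W,\F_2)=N+2$, and all cup products of two classes in $H^1(W,\F_2)$ vanish in $H^2(W,M)$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: two forms.} Let $k_i$ be of type II, and let $k_i'$ be its maximal unramified extension in $m$. This field has degree $N$ over $\Q_2$. Identify $\Gal(k_i'/k_i)$ with $\Theta_i=\gen{\theta^{f_i'}}$ by $\Fr\mapsto\theta^{f_i'}$. By (\ref{euler}),
$$H_i:=H^1(k_i',\F_2)\cong\F_2^2\oplus\F_2[\Theta_i]^{n_{k_i}}.$$
Cup product is a nondegenerate invariant symmetric form $B_i$ on $H_i$. The nonzero unramified class $\bar u$ is isotropic.

Put $q_i=q_{k_i}<2^s$. Over $k_i'$ we have $M/q_i\cong\mu_{q_i}$ and $M/2q_i\not\cong\mu_{2q_i}$. By duality, $H^1(k_i',M/q_i)$ maps onto $H_i$, whereas $H^1(k_i',M/2q_i)$ maps onto a hyperplane. (This is the lifting property by which Labute \cite{Lab} recognizes the cyclotomic character.) Let $\beta_i$ be the linear form with this hyperplane as kernel. It is $\Theta_i$-invariant, and $\beta_i(\bar u)=0$ because $\Z_2$ is free.

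If $q_i=2$, then $\beta_i$ is the connecting map of the unramified module $M/4$. If $q_i>2$, then $k_i'(\sqrt{-1})/k_i'$ is unramified, and we use $x\cup x=(-1)\cup x$. Hence for $x\perp\bar u$,
\begin{equation}\label{diag}
B_i(x,x)=\beta_i(x)\ \text{ if }q_i=2,\qquad B_i(x,x)=0\ \text{ if }q_i>2.
\end{equation}

\emph{Step 2: the action of $\Theta$.} We construct a $\Theta$-module $H$ with a fixed vector $\bar u$, together with $\Theta_i$-isomorphisms $H_i\cong H$ respecting $\bar u$. They will satisfy:
\begin{itemize}
\item[$(*)$] Either the forms $g\beta_i$, for $k_i$ of type II and $g\in\Theta/\Theta_i$, are linearly independent; or only $k_1$ is of type II, and every linear relation among the $g\beta_1$ also holds among the $gB_1$.
\end{itemize}

Suppose both fields are of type II. Put $\zeta=1$ and $H=\F_2^2\oplus\F_2[\Theta]^{N/f'}$, with $\bar u$ in the first summand. If $N>f'$, choose the isomorphisms so that $\beta_i$ is the sum of the coordinates indexed by $\Theta_i$ in the $i$-th copy of $\F_2[\Theta]$. This is possible because $\Theta_i$-automorphisms fixing $\bar u$ act transitively on the nonzero invariant forms that kill $\bar u$. Then $(*)$ holds. If $N=f'$, both $k_i$ are unramified of odd degree over $\Q_2$. It then suffices to treat the single field $\Q_2$, for which there is only one form $g\beta_i$.

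Suppose $k_2$ is of type I, so that $2f'$ divides $N$. Put $H=H_1$, $B=B_1$ and $\beta=\beta_1$.

First let $N>2$. Choose a $\Theta_1$-fixed vector $e$ with $B(\bar u,e)=\beta(e)=1$. The space $Z=\gen{\bar u,e}^\perp$ is a nondegenerate free $\F_2[\Theta_1]$-module of dimension $N$. Such a space is determined up to equivariant isometry by whether it is alternating. Indeed, this holds for the trivial isotypic component, and the others give hermitian forms or dual pairs over finite fields, since $|\Theta_1|$ is odd. We may therefore use the following model. Let $\kappa=\F_{2^{N/2}}$.
\begin{itemize}
\item If $N/2$ is even, let $Z=\F_{2^N}$. Let $\zeta\in Z^*$ have as its order a primitive divisor of $2^N-1$.
\item If $N/2$ is odd, let $Z=\kappa\times\kappa$. Let $\zeta=(\zeta_0,\zeta_0^{-1})$, where the order of $\zeta_0$ is a primitive divisor of $2^{N/2}-1$.
\end{itemize}
Let $x\mapsto\bar x$ be the involution of $Z$ over $\kappa$. In both cases $\zeta\bar\zeta=1$, the order of $\zeta$ exceeds $f'$, and $Z=\F_2[\zeta]$. Let $\theta$ act by $x\mapsto x^{2^{N/f'}}$. By the normal basis theorem, $Z$ is free over $\F_2[\gen\theta]$. Put
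$$B(x,y)=\tr_{Z/\F_2}(x\bar y+c^2xy),\qquad\text{where }\theta c=c\text{ and }c\bar c\neq1.$$
This form is nondegenerate, and it is alternating exactly when $c=0$. A suitable nonzero $c$ exists: take a generator of $\F_{2^{N/f'}}^*$ in the first case, and $(1,0)$ in the second.

Let $\zeta$ act on $Z$ by multiplication, and let $\Theta$ fix $\bar u$ and $e$. Then $B=B^0+B^1$, where $B^0$ is nondegenerate and $\Theta$-invariant, and $B^1=\tr(c^2xy)$ is supported on $Z$. Note that $B^0$ is the average of $B$ over $\gen\zeta$. Suppose $\lambda\in\F_2[\Theta]$ kills $\beta$. Evaluation at $e$ shows that $\lambda$ has augmentation $0$, so $\lambda B^0=0$. If $c\neq0$, then $\lambda B^1$ has the form $\tr(c'xy)$, and it is alternating by (\ref{diag}). Thus $c'=0$, and $(*)$ holds.

Now let $N=2$. Then $f'=1$, the field $k_1$ is unramified over $\Q_2$, and $B$ is not alternating. Choose $e$ with $B(\bar u,e)=B(e,e)=1$. Then $H=\gen{\bar u}\oplus Z$, where $Z=e^\perp$ is isometric to $\F_8$ with the form $\tr(xy)$. Let $\zeta$ generate $\F_8^*$ and fix $\bar u$. Since $\beta|_Z\neq0$, a relation $\sum\lambda_gg\beta=0$ forces $\sum\lambda_gg^{-1}=0$ in $\F_8$. Squaring gives $\sum\lambda_gg^{-2}=0$. These two equations give $\sum\lambda_ggB=0$, so $(*)$ holds.

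\emph{Step 3: the group $W$.} Let $\mF$ be a free pro-$2$ group with $H^1(\mF,\F_2)=H$, and let $u\colon\mF\to\Z_2$ lift $\bar u$. The stabilizer of $u$ in $\operatorname{Aut}\mF$ maps onto the stabilizer of $\bar u$ in $\operatorname{GL}(H)$, with pro-$2$ kernel. By the Schur--Zassenhaus theorem, the action of $\Theta$ lifts to an action on $\mF$ preserving $u$.

Let $k_i$ be of type II, and let $\Pi_i$ be the Galois group over $k_i$ of the maximal $2$-extension of $k_i'$. Both $\Pi_i$ and $\mF\rtimes\Theta_i$ map onto $(H^*\times_{\F_2}\Z_2)\rtimes\Theta_i$. As $\mF\rtimes\Theta_i$ has $2$-cohomological dimension $1$, there is a compatible map $\mF\rtimes\Theta_i\to\Pi_i$. It is onto by the Burnside basis theorem. Its kernel $R_i$ is $\Theta_i$-stable and lies in the Frattini subgroup of $\mF$. Since $\mF/R_i$ is a Demushkin group, $R_i$ is normally generated in $\mF$ by one element $r_i$.

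Let $R$ be the closed normal subgroup generated by all $gr_i$, with $g$ running over representatives of $\Theta/\Theta_i$. It is $\Theta$-stable. The group $W=\mF/R$ satisfies (i), and $H^1(W,\F_2)=H$.

For $x,y\in H$, the class $x\cup y$ is the transgression of the invariant homomorphism $R\to\F_2$ with $gr_i\mapsto(gB_i)(x,y)$. So it vanishes in $H^2(W,M)$ if some cocycle $d\in Z^1(\mF,M)$ satisfies
\begin{equation}\label{system}
d(gr_i)=2^{s-1}(gB_i)(x,y)\quad\text{for all }i,g.
\end{equation}
The module $Z^1(\mF,M)$ is free over $\Z/2^s$, with reduction $H$ modulo $2$. By Step 1, the linear form $d\mapsto d(gr_i)$ is $q_i$ times a lift of $g\beta_i$. Since $q_i<2^s$, property $(*)$ shows that every relation among these linear forms holds modulo $2$ among the $gB_i$. As $\Z/2^s$ is self-injective, (\ref{system}) has a solution. This proves (iii).

\emph{Step 4: a field of type I.} Let $k_2$ be of type I. Map $T=T_{k_2}$ onto $\Z_2\times\gen\zeta$ by $\Fr\mapsto(f'^2,\zeta)$. The kernel has odd order. We apply Proposition \ref{lift} over $k_2$ to
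$$\Pi=(W\rtimes\gen\zeta)\times_{\Z_2\times\gen\zeta}T.$$
For simple $A$, the group $H^1(\Pi,A)$ equals $(H\otimes A)^\zeta$ if $T$ acts through $\gen\zeta$, and it vanishes otherwise. As $Z$ is multiplicity free, $h^1(\Pi,A)\leq\dim A$ for nontrivial $A$. So (b) holds, and it remains to check (a).

If $N=2$, take $F_0=k_2^{tr}$ and $z=0$. Then $\rho(\Pi,\F_2)=2<n_{k_2}+2$. For nontrivial $A$ we have $\rho(\Pi,A)\leq\dim A$, because $\F_8$ is not self-dual.

If $N>2$ and $q_{k_2}=2$, take $F_0=k_2^{tr}$. Define $z$ on $H^2(\Pi,\F_2)=H^2(W\rtimes\gen\zeta,\F_2)$ by pulling back along $G_{k_1'}\to W$ and taking the invariant. The pairings are then induced by $B^0$, so they are perfect. Thus $\rho(\Pi,A)=h^1(\Pi,A)$, and the same bounds hold.

If $N>2$ and $q_{k_2}>2$, then $n_{k_2}\geq2$. It suffices to prove (ii) with $\mF$ in place of $W$. The $\zeta$-coinvariants of $\mF^{ab}$ have rank $2$, so $\Pi$ now maps onto $T\times\Z_2$. Take $F_0=k_2^{tr}(\mu_{2^\infty})$ and $z=0$. Then $\rho(\Pi,\F_2)=4\leq n_{k_2}+2$, and $\rho(\Pi,A)\leq2\dim A\leq n_{k_2}\dim A$ for nontrivial $A$. This proves (ii).
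\end{proof}

\subsection{The separating groups}

\begin{proof}[Proof of Proposition \ref{bad}]
Suppose first that both fields are of type I. Take $a=fp^j$ with $j$ large. Let $\Delta$ be generated by $g_1=g_2=\operatorname{diag}(\xi^{f_1},\xi^{f_2})$, and let $G$ be the group $G_1$ of Lemma \ref{force}. Under a full map from $G_m$, both coordinate characters would have order divisible by $p^{j+1}$. But $\omega$ has order $p^j$, so $G\notin\mS(m)$. The other assertions are clear, since $U\cong C_r^2$.

Now let $k_1$ be of type II, and use the notation of Section \ref{dy.sec}. Take $a=2^jf'^2>n_m+2$ with $j\geq t+s$, and put
$$\Delta=(\gen\zeta\rtimes\gen\gamma)\times\gen{\gamma'}.$$
Here $\gamma$ has order $a$ and acts on $\zeta$ as $\theta$ does, and $\gamma'$ has order $f'^2$. Map $\Delta$ onto $\Z/2^j\times\Theta$ by $\zeta\mapsto(0,\zeta)$ and $\gamma\mapsto(1,\theta)$, killing $\gamma'$.

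Let $\Upsilon_1=\Z[\xi]\otimes_\Z\Z[\zeta]$, where $\Z[\zeta]$ is the ring of cyclotomic integers. Let $\zeta$ act by multiplication, $\gamma$ by $\xi^{2^t}\otimes\theta$, and $\gamma'$ trivially. For $k_i$ of type II, the element $g_i=\gamma^{f_i'}$ multiplies $1\otimes1$ by $\xi^{f_i}$. If $k_2$ is of type II, put $\Upsilon=\Upsilon_1$. Otherwise put $g_2=\zeta\gamma^{f'^2}\gamma'$ and $\Upsilon=\Upsilon_1\oplus\Upsilon_2$. Here $\Upsilon_2$ is the character of the cyclic group $\Delta/\gen{\zeta,\gamma^{2^j}}$ with $g_2\mapsto\xi^{f_2}$. Let $G_1$ be given by Lemma \ref{force}.

Replace $W$ by a finite $\Theta$-equivariant quotient that maps onto $\Z/2^j$ and still satisfies Lemma \ref{W}(iii). Put
$$G=G_1\times_{\Z/2^j\times\Theta}(W\rtimes\Theta).$$
The two lemmas give a map $G_{k_i}\to G$. Its image contains $(\tau_i,1)$, hence $[V,\tau_i]=V$, and its projection to $W\rtimes\Theta$ contains $W$. So the map is full.

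The odd Sylow subgroups of $G$ are those of $G_1$, which gives (iii). If $\zeta=1$, then $U$ is cyclic. Otherwise $\zeta$ has distinct eigenvalues on $\Upsilon$. In both cases $U$ is a semisimple cyclic $\F_r[\gen\zeta]$-module, so Lemma \ref{cyc} realizes $U\rtimes\gen\zeta$ over every $r$-adic field. This group lifts to a subgroup of $G$, which gives (ii).

Finally, suppose there is a full map $G_m\to G$. Then $\omega$ occurs in $\Upsilon\otimes\C$. Comparing orders as above excludes $\Upsilon_2$, so $G_m$ acts by $\omega$ on a nonzero vector of $\Upsilon_1\otimes\C$. The group $\bar\Delta=\Delta/\gen{\gamma^{a/2^t},\gamma'}$ acts freely on the nonzero vectors of this space. Indeed, an element of prime order is either a power of $\zeta$, or a power of $\gamma^{f'}$, which acts as the scalar $\xi^f$. It follows that $G_m\to\bar\Delta$ is the unramified map $\Fr\mapsto\gamma^{f'}$.

In particular $G_m\to\Theta$ is trivial. So we obtain an epimorphism $G_m\to W$, under which $M$ pulls back to $\mu_{2^s}$. The map $H^2(m,\mu_2)\to H^2(m,\mu_{2^s})$ is injective. By Lemma \ref{W}(iii), $H^1(m,\F_2)$ therefore has a totally isotropic subspace of dimension $N+2$. This is impossible in a nondegenerate space of dimension $2N+2$.
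\end{proof}

\section{Equivalence by admissibility}\label{adm.sec}

\subsection{Local invariants}
Let $\mathrm B(G)$ be the group of unramified Brauer classes on $X=\SL_n/G$ that vanish at the base point. It is killed by $|G|$ and is functorial in $G$. For a field $k\supseteq K$, the set $X(k)$ maps onto the set of conjugacy classes of homomorphisms $\phi\colon G_k\to G$. This map is locally constant when $k=K_v$.

We use the following description, due to Lucchini Arteche \cite[Propositions 3.2, 3.4 and Lemma 5.2]{LA}. Let $\chi$ be the cyclotomic character with values in $\prod_{\ell\mid|G|}\Z_\ell^*$. Every $p$-primary $b\in\mathrm B(G)$ comes from $H^2(G\times\chi(G_K),\mu_{p^\infty})$. Its value $b(\phi)$ at a point above $\phi$ is the pullback along $(\phi,\chi)$.

Part (i) below is close to the results of \cite[\S6]{LA}.

\begin{lem}\label{invs}
\emph{(i)} If $v\nmid p$ is a finite prime, then $b(\phi)=0$ for every $\phi\colon G_{K_v}\to G$ and every $p$-primary $b\in\mathrm B(G)$.

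\emph{(ii)} Let $K_{v_1}$ and $K_{v_2}$ be isomorphic to a Galois extension $m$ of $\Q_p$, and let $G\in\mS(m)$. Then there are full maps $\phi_i\colon G_{K_{v_i}}\to G$ with $\inv b(\phi_1)+\inv b(\phi_2)=0$ for every $p$-primary $b\in\mathrm B(G)$.
\end{lem}

\begin{proof}
(i) Pass to an extension $k/K_v$ of degree prime to $p$ over which $\phi$ lands in a $p$-subgroup, and replace $G$ by that subgroup. Then $(\phi,\chi)$ factors through the tame quotient $\mathcal T=\Z_p(1)\rtimes\hat\Z$ of $G_k$. So $b(\phi)$ comes from a class in
$$H^2(\mathcal T,\mu_{p^\infty})=H^1(\hat\Z,\Q_p/\Z_p).$$
The group $\mathcal T$ is also a quotient of $G_{k((x))}$, obtained by adjoining the unramified extensions of $k$ and the $p$-power roots of $x$. The image of our class under the injection $H^1(\hat\Z,\Q_p/\Z_p)\to H^1(k,\Q_p/\Z_p)$ is thus the residue of the value of $b$ at a $k((x))$-point. It vanishes because $b$ is unramified.

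(ii) Fix a full map $\phi\colon G_m\to G$. Choose embeddings $\iota_i\colon\bar K\to\bar m$ that induce $v_i$ on $K$. Each identifies $K_{v_i}$ with $m$, because $m/\Q_p$ is Galois. The $p$-adic cyclotomic character of $G_{\Q_p}$ is onto $\Z_p^*$. So we may modify $\iota_2$ to have $\iota_2(x)=\iota_1(x)^{-1}$ for all $x\in\mu_{p^\infty}$. Let $\phi_i$ be the transport of $\phi$ by $\iota_i$. The map $(\phi,\chi)$ on $G_m$ is the same for both $i$, while the two identifications of the coefficients differ by $-1$. Hence the invariants are opposite.
\end{proof}

\subsection{Global realizations}
Suppose $G$ satisfies (BM) over $K$. Let $(\phi_v)$ be local homomorphisms, almost all trivial, with
\begin{equation}\label{recip}
\textstyle\sum_v\inv b(\phi_v)=0\quad\text{for all }b\in\mathrm B(G).
\end{equation}
Suppose also that for each $p$, two of them have image of index prime to $p$. Then some global homomorphism agrees with them at those primes, up to conjugacy. Its image has index prime to every $p$, so it is onto. By Schacher's criterion, $G$ is $K$-admissible.

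\begin{proof}[Proof of Theorem \ref{adm}]
(i) Assume (1)--(3). We show that a $K$-preadmissible group $G$ satisfying (BM) over $K$ is $K$-admissible. The argument also applies with $K=L$, so (i) will follow from Theorem \ref{main} and Demeio's theorem.

Let $p$ divide $|G|$. If $D=\G$, then $G$ is tame at $p$. Realize a $p$-Sylow subgroup at two primes not dividing $|G|$, using different primes for different $p$. If $D\neq\G$, then $G\in\mS(L_w)$ for $w\mid p$, by Theorem \ref{main}. Apply Lemma \ref{invs}(ii) at two primes given by (1). Take $\phi_v$ trivial at all other places. By Lemma \ref{invs}, (\ref{recip}) holds on every primary component of $\mathrm B(G)$.

(ii) We return to the groups used in the proof of Theorem \ref{main}. The group used for (1) is $L$-admissible by the argument above, and hence $K$-preadmissible. So (1) holds. The groups used for (3) are tame at $p$ over $K$, so they are $K$-admissible by Lemma \ref{invs}(i). They are then $L$-preadmissible, and (3) holds.

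Suppose (2) fails at $v_1,v_2\mid p$. As $2$ is tame in $L$, both primes are of type I. It suffices to show that the group $G$ constructed for this case in Proposition \ref{bad} is $K$-admissible. This group is tame at all primes other than $p$. Its $p$-Sylow subgroup is $S=V\rtimes C\cong C_p^d\wr C$ for some $d$, and the cyclic group $C$ is a retract of $G$.

Over $K(\mu_p)$, the group $S$ acts faithfully and monomially on $\mathbb A^{d|C|}$. The quotient by $V$ is a faithful linear representation of $C$. By the stable birational invariance of the unramified Brauer group, $\mathrm B(C)\to\mathrm B(S)$ is an isomorphism over that field. Restriction to $S$ and to $K(\mu_p)$ is injective on $p$-primary classes. Hence all $p$-primary classes in $\mathrm B(G)$ are inflated from $C$.

Choose full maps $\phi_{v_1},\phi_{v_2}$. By the Grunwald--Wang theorem \cite[Theorem 9.2.8]{NSW}, some $\psi\colon G_K\to C$ agrees with their projections to $C$ and is trivial at the real places. The special case does not occur. Indeed, for $p=2$, condition (1) gives a third prime $v\mid2$, at which nothing is prescribed, and $K_v(\mu_8)/K_v$ is not cyclic because $K_v/\Q_2$ is tame.

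At the other primes above $p$, let $\phi_v$ be the restriction of $\psi$, viewed as a map to $C\leq G$. Realize the other Sylow subgroups as in (i), at primes not dividing $|G|$, and take $\phi_v$ trivial elsewhere. The reciprocity law for $\psi$ and Lemma \ref{invs}(i) give (\ref{recip}).
\end{proof}

\section{Constructions}\label{ex.sec}

Let $\G=A_4$ and $|\mH|=2$. On the six cosets of $\mH$, elements of order $3$ have cycle type $(3,3)$, and involutions have cycle type $(2,2,1,1)$. So every cyclic subgroup has at least two split double cosets.

Suppose that $L/\Q$ is an $A_4$-extension in which only one finite prime ramifies, and that this prime exceeds $3$. Its inertia group is cyclic and maps onto $A_4^{ab}$. It therefore has order $3$ and is its own normalizer. Thus all decomposition groups are cyclic, and conditions (1) and (3) hold. Condition (2) can fail only at $2$, and it does so exactly when the Frobenius at $2$ is an involution.

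\begin{exam}
The irreducible polynomial $x^4-x^3-7x^2+2x+9$ has discriminant $163^2$. Modulo $2$ it factors as $(x+1)(x^3+x+1)$. Its splitting field $L$ is therefore an $A_4$-extension as above, with Frobenius of order $3$ at $2$. So $L$ and any of its sextic subfields have the same preadmissible groups and the same solvable admissible groups. Under Colliot-Th\'el\`ene's conjecture they are equivalent by admissibility.
\end{exam}

\begin{exam}
The polynomial $x^4-x^3-11x^2+4x+12$ has discriminant $2^4\cdot277^2$ and an irreducible cubic resolvent. Modulo $2$ it factors as $x^2(x^2+x+1)$. A subgroup of $A_4$ with an orbit of length $2$ has order $2$, so the prime $2$ is unramified in the splitting field $L$, and its Frobenius is an involution. Thus $L$ is again an $A_4$-extension as above, and condition (2) fails. Here the double coset condition of \cite{Nef} holds at every prime, but $L$ and its sextic subfields are equivalent neither by preadmissibility nor by admissibility.
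\end{exam}

\end{document}
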